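\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dbE{\mathbb{E}}\def\dbF{\mathbb{F}}\def\dbP{\mathbb{P}}
\def\dbQ{\mathbb{Q}}\def\dbR{\mathbb{R}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}\def\cT{\mathcal{T}}\def\cW{\mathcal{W}}
\def\bS{\mathbf{S}}\def\by{\mathbf{y}}\def\btau{{\boldsymbol\tau}}\def\1{\mathbf{1}}
\def\e{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{\bf A short proof of the mean field limit\\ in optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

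\begin{document}
\maketitle

\begin{abstract}
Talbi, Touzi and Zhang proved that the value of the optimal stopping problem for $N$ interacting diffusions converges to the value of the mean field problem. We give a short proof of this theorem that uses only classical stochastic calculus. We condition the population on a histogram of its states. This makes the empirical measure almost deterministic, and gives a randomly chosen particle only a small extra drift. Gronwall's lemma then concludes. The proof involves no viscosity solutions, no tightness and no passage to the limit in a martingale problem. It also removes the smoothness assumption on the volatility, and gives an algebraic rate for Lipschitz rewards.
\end{abstract}

\noindent{\bf MSC2020.} 60G40, 49N80, 60H10, 60K35.

\medskip
\noindent{\bf Keywords.} Mean field optimal stopping, propagation of chaos, Girsanov's theorem, entropy.

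\section{Introduction}

Talbi, Touzi \& Zhang studied the optimal stopping of McKean--Vlasov diffusions in \cite{TTZ1,TTZ2}. In \cite[Theorem 4.1]{TTZ3} they showed that the value function $V^N$ of the $N$-player problem converges to the mean field value function $V$, jointly in the initial time and the initial distribution. The purpose of this paper is to give a simpler proof of that theorem.

The original proof is analytic. It shows that the functions $V^N$ are equicontinuous and solve a system of obstacle problems in a suitable viscosity sense. It then passes to the limit in the manner of Barles \& Souganidis \cite{BS}, and concludes with the comparison principle on Wasserstein space of \cite{TTZ2}. Cardaliaguet, Jackson \& Souganidis \cite{CJS} also use viscosity solutions, for a model with both control and stopping.

A second route is the compactness method, developed for mean field control by Lacker \cite{Lacker} and Djete, Possama\"i \& Tan \cite{DPT}. One proves tightness of the laws of the empirical measures on path space, identifies the limit points through a martingale problem, and approximates weak strategies by strong ones. This is the method of \cite[Theorem 4.4]{TTZ3}. The closest work to the present one is He \cite{He}, who obtains the convergence of the values in this way. He allows path dependence and common noise, while assuming a fixed initial time, bounded rewards and moments of order higher than two.

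Direct quantitative comparisons are known for mean field control. Motte \& Pham \cite{MP} and Lauri\`ere \& Talbi \cite{LT} compare Bellman operators in discrete time. For nondegenerate additive noise, Munoz \cite{Munoz} attaches an admissible mean field flow to each realization of the particle system, by repeated optimal transport. Our Theorem \ref{thm-flows} (i) is a statement of this last kind, with a different construction.

The difficulty is to bound $V^N$ from above. Every player observes all the noises, so the empirical measure may remain random as $N\to\infty$, whereas a mean field flow is deterministic. We remove this randomness by conditioning on the histogram $Z$ of the particles on a finite grid in time and space. Three observations then give the bound.
\begin{itemize}
\item Given $Z$, the empirical measure is close to the law of a randomly chosen particle.
\item Conditioning gives the $N$ Brownian motions a drift, whose total energy is at most twice the entropy of $Z$. For a fixed grid, $Z$ takes polynomially many values in $N$, so the energy per particle is $O(\log N/N)$.
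\item Once this drift is subtracted, the noise and the stopping time of the chosen particle form an admissible mean field control. By Gronwall's lemma, its flow is close to the empirical one.
\end{itemize}
The opposite bound follows from the same Gronwall estimate, applied to independent particles. That estimate also absorbs the change of initial time and distribution, so no regularity of $V^N$ or $V$ is needed. No result of \cite{TTZ1,TTZ2,TTZ3} is used. The limit theorems on path space in \cite[Theorems 4.3 and 4.4]{TTZ3} are not reproved here.

The ingredients are classical, and our contribution is to combine them for this problem. The drift is that of F\"ollmer \cite{Follmer}; see also Lehec \cite{Lehec}, and Yor \cite{Yor} for the link with the entropy of a partition. Conditioning on an empirical measure and dividing the entropy among the coordinates is the idea behind the conditional limit theorem of Csisz\'ar \cite{Csiszar}; see also Gavalakis \& Kontoyiannis \cite{GK}. Averaging over the label of a particle is standard, see e.g.\ \cite{DPT,He}. The lower bound on $V^N$ is the usual synchronous coupling, see Sznitman \cite{Sznitman}, with stopping times randomized as in Baxter \& Chacon \cite{BC}.

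Sections \ref{sect-MF} and \ref{sect-N} describe the two problems, and Section \ref{sect-main} states the results. Section \ref{sect-value} derives the convergence of the values from an approximation theorem for flows, which is proved in Section \ref{sect-flows}. The Appendix contains the proofs of three standard lemmas.

\medskip
\noindent{\bf Notations.} Fix $T>0$ and let $\bS:=\dbR^d\times\{0,1\}\subset\dbR^{d+1}$. We write $(\cP_p(\bS),\cW_p)$ for the Wasserstein space of order $p$, and $\|m\|_p^p:=\int|x|^p\,m(dx,di)$. We set $[N]:=\{1,\dots,N\}$, $m^N(\by):=\frac1N\sum_k\delta_{y_k}$ for $\by\in\bS^N$, and $\cP^N(\bS):=\{m^N(\by):\by\in\bS^N\}$.

A \emph{flow} is a bounded Borel map $\mu:[0,T]\to\cP_2(\bS)$. For a path $w$ and flows $\mu,\mu'$, put
\[
|w|_T:=\Big(\int_0^T|w_r|^2dr+|w_T|^2\Big)^{1/2},\qquad \rho(\mu,\mu'):=\big|\cW_1(\mu_\cdot,\mu'_\cdot)\big|_T .
\]
For a process $Y$, we denote by $\cL(Y|\cG)$ the flow of the conditional laws $\cL(Y_r|\cG)$, and by $\cL(Y)$ the flow of its marginal laws. The bound $\cW_1(\cL(Y_r|\cG),\cL(Y'_r|\cG))\le\dbE[\,|Y_r-Y'_r|\,|\,\cG]$ and Jensen's inequality give
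\begin{equation}\label{contraction}
\dbE\,\rho\big(\cL(Y|\cG),\cL(Y'|\cG)\big)\le\dbE|Y-Y'|_T .
\end{equation}

\section{The mean field stopping problem}\label{sect-MF}

The data are $(b,\sigma,f):[0,T]\times\dbR^d\times\cP_1(\bS)\to\dbR^d\times\dbR^{d\times d}\times\dbR$ and $g:\cP_1(\bS)\to\dbR$, where $g(m)$ depends only on the first marginal of $m$.

\begin{assum}\label{assum}
{\rm(i)} $b$ and $\sigma$ are continuous in time. Uniformly in time, they are Lipschitz in $(x,m)$, with the distance $\cW_1$ for $m$.

\noindent{\rm(ii)} $f$ and $g$ are continuous, and $|f(r,x,m)|+|g(m)|\le C(1+|x|+\|m\|_1)$.
\end{assum}

These conditions follow from the hypotheses of \cite[Theorem 4.1]{TTZ3}, namely Assumptions 2.1 and 2.6 there. We do not need the differentiability of $\sigma$ or the uniform continuity of $f$ required in the latter.

Every process $Y=(X,I)$ in this paper solves an equation of the form
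\begin{equation}\label{SDE}
X_r=\xi+\int_0^r I_u\big[b(u,X_u,\mu_u)\,du+\sigma(u,X_u,\mu_u)\,dB_u\big],\qquad r\in[0,T].
\end{equation}
Here $B$ is a Brownian motion for some filtration, $\xi$ is $\cF_0$-measurable, and the $\{0,1\}$-valued process $I$ and the possibly random flow $\mu$ are progressively measurable.

A \emph{control} at $(t,m)\in[0,T]\times\cP_2(\bS)$ is a filtered probability space carrying a Brownian motion $B$, an $\cF_0$-measurable variable $\zeta=(\xi,\iota)$ of law $m$, and a stopping time $\tau$ with values in $[0,T]$. By Picard iteration, equation \eqref{SDE} with
\[
I_r=\iota\1_{\{t\le r<\tau\}},\qquad \mu=\cL(Y),
\]
has a unique solution with $\dbE\sup_r|X_r|^2<\infty$. Let $\cM(t,m)$ be the set of flows obtained in this way. With $F(r,m):=\int f(r,x,m)\,m(dx,1)$, the mean field value is
\begin{equation}\label{V}
V(t,m):=\sup_{\nu\in\cM(t,m)}J(\nu),\qquad J(\nu):=\int_0^TF(r,\nu_r)\,dr+g(\nu_T).
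\end{equation}

\begin{rem}
This is the weak formulation of \cite[Section 2.1]{TTZ3} in its SDE form. Our only change is to set $I=0$ before $t$. Nothing moves and no reward accrues before $t$, so all initial times are treated on the same interval. A control yields an admissible law in the sense of \cite{TTZ3}, that of $(X,\iota\1_{\{\cdot<\tau\vee t\}})$, with the same reward. Conversely, an admissible law is that of a square integrable weak solution on $[t,T]$. It becomes a control once we prefix an independent Brownian motion on $[0,t]$ and reveal the initial state at time $0$.
\end{rem}

\section{The $N$-player stopping problem}\label{sect-N}

\subsection{The problem and its tagged particle}

Let $W^1,\dots,W^N$ be independent $d$-dimensional Brownian motions on a space $(\Omega^0,\dbP^0)$, with natural filtration $\dbF^N$. Let $\cT^N$ be the set of $N$-tuples of $[0,T]$-valued $\dbF^N$-stopping times. The proofs apply whether or not $\dbF^N$ is augmented.

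Given $s\in[0,T]$, $\by=(x_k,i_k)_{k\in[N]}\in\bS^N$ and $\btau\in\cT^N$, let $Y^k=(X^k,I^k)$, $k\in[N]$, solve the Lipschitz system formed by the equations \eqref{SDE} with
\begin{equation}\label{Nsystem}
\xi=x_k,\qquad B=W^k,\qquad I^k_r=i_k\1_{\{s\le r<\tau_k\}},\qquad \mu_r=\mu^\btau_r:=m^N(Y^1_r,\dots,Y^N_r).
\end{equation}
The value is invariant under relabeling of the players, so we may write it as
\begin{equation}\label{VN}
V^N(s,m^N(\by)):=\sup_{\btau\in\cT^N}\dbE\,J(\mu^\btau).
\end{equation}
Replacing $\tau_k$ by $\tau_k\vee s$ has no effect, so this is the function $V^N$ of \cite{TTZ3}.

Enlarge the space by a \emph{tag}: a variable $K$ that is uniform on $[N]$, known at time $0$, and independent of the $\sigma$-field $\cG$ of the original space. Then $W^K$ is a Brownian motion, and the tagged particle $Y^K$ solves \eqref{SDE} with $\xi=x_K$, $B=W^K$ and
\[
\mu^\btau=\cL(Y^K|\cG).
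\]
The same holds if the $\tau_k$ also use independent random variables that are known at time $0$ and included in $\cG$.

\subsection{Two estimates common to both problems}

Fix $L>0$. From now on Assumption \ref{assum} is in force, and $C$ denotes constants that depend only on $d,T,L$ and $b,\sigma,f,g$. A \emph{consistent system} $(Y,\mu)$ is either the solution attached to a control, with $\cG$ trivial, or a tagged particle together with its empirical flow. In both cases $\mu=\cL(Y|\cG)$, and we require $\dbE|\xi|^2\le L^2$.

For an integer $n\ge1$, consider the dates $r_j:=jT/n^2$, $0\le j\le n^2$, and let $\underline r$ be the last date not exceeding $r$. Round a process $Y$ by
\[
\widehat Y_r:=q(Y_{\underline r}),\qquad q(x,i):=\big(n^{-1}\lfloor nx\rfloor\1_{\{|x|\le n\}},\,i\big),
\]
where integer parts are taken coordinatewise. The range $\bS_n$ of $q$ has at most $Cn^{2d}$ points and diameter at most $Cn$. The next two lemmas are proved in the Appendix.

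\begin{lem}\label{lem-moment}
For a consistent system, let $\Gamma:=1+\sup_r(|X_r|+\|\mu_r\|_2)$. Then
\[
\dbE\,\Gamma^2\le C\qquad\mbox{and}\qquad \dbE|Y-\widehat Y|_T\le C/n .
\]
\end{lem}

\begin{lem}\label{lem-stab}
Let $(Y,\mu)$ be a consistent system. On the same filtered space, let $Y'=(X',I')$ solve \eqref{SDE} with the same $B$, with some random flow $\mu'$, and with a continuous adapted process $R_r$ in place of $\xi$. If $\dbE\sup_r|X'_r|<\infty$, then
\[
\dbE\,\rho(\mu,\mu')\le C\Big(\dbE\sup_r|R_r-\xi|+\big(\dbE|I-I'|_T^2\big)^{1/2}+\dbE\,\rho\big(\cL(Y'|\cG),\mu'\big)\Big).
\]
\end{lem}

\section{Main results}\label{sect-main}

For $s,t\in[0,T]$, $m\in\cP_2(\bS)$ and $m_N=m^N(\by)$ with $\|m\|_2,\|m_N\|_2\le L$, set
\[
\Delta:=|t-s|^{1/2}+\cW_1(m_N,m)^{1/2}+\Big(\frac{\log(N+1)}{N}\Big)^{\frac1{2d+4}} .
\]
The first assertion below is \cite[Theorem 4.1]{TTZ3}, under weaker hypotheses.

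\begin{thm}\label{thm-main}
Let Assumption \ref{assum} hold. For every $(t,m)\in[0,T]\times\cP_2(\bS)$,
\begin{equation}\label{limit}
V^N(s,m_N)\longrightarrow V(t,m)\quad\mbox{as } N\to\infty,\ s\to t,\ \cW_2(m_N,m)\to0,\ m_N\in\cP^N(\bS).
\end{equation}
More precisely, for all $L,\e>0$ there is a constant $C_{L,\e}$ such that
\begin{equation}\label{rate}
|V^N(s,m_N)-V(t,m)|\le\e+C_{L,\e}\,\Delta\qquad\mbox{whenever }\|m\|_2,\|m_N\|_2\le L .
\end{equation}
If $F(r,\cdot)$ and $g$ are $\cW_1$-Lipschitz, uniformly in $r$, then \eqref{rate} also holds with $\e=0$.
\end{thm}

We do not claim that the exponents are sharp. The theorem follows from a statement about the dynamics alone, in which the particles start from $(s,\by)$.

\begin{thm}\label{thm-flows}
Let Assumption \ref{assum} hold, and let $\|m\|_2,\|m^N(\by)\|_2\le L$.

\noindent{\rm(i)} For every $\btau\in\cT^N$ there is a random flow $\nu$ on $\Omega^0$, taking finitely many values, all in $\cM(t,m)$, such that $\dbE\,\rho(\mu^\btau,\nu)\le C\Delta$.

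\noindent{\rm(ii)} For every $\nu\in\cM(t,m)$ there is $\btau\in\cT^N$ such that $\dbE\,\rho(\mu^\btau,\nu)\le C\Delta$.
\end{thm}

\section{Convergence of the value functions}\label{sect-value}

\noindent{\bf Proof of Theorem \ref{thm-main}} (assuming Theorem \ref{thm-flows}).

\step{1} We show that for every $\e>0$ there is $C_\e$ such that, for all flows $\mu,\nu$,
\begin{equation}\label{Jcont}
|J(\mu)-J(\nu)|\le\e\sup_r\big(1+\|\mu_r\|_2^2+\|\nu_r\|_2^2\big)+C_\e\,\rho(\mu,\nu).
\end{equation}
A $\cW_1$-convergent sequence of laws can be realized by random variables converging in $L^1$. So Assumption \ref{assum} (ii) and uniform integrability show that $F$ is continuous on $[0,T]\times\cP_1(\bS)$, with linear growth. We claim that, for all $r\in[0,T]$ and $\lambda,\lambda'\in\cP_2(\bS)$,
\[
|F(r,\lambda)-F(r,\lambda')|+|g(\lambda)-g(\lambda')|\le\e\big(1+\|\lambda\|_2^2+\|\lambda'\|_2^2\big)+C_\e\cW_1(\lambda,\lambda').
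\]
By linear growth, the first term on the right suffices when $\|\lambda\|_2\vee\|\lambda'\|_2$ exceeds some $\ell=\ell(\e)$. Otherwise both measures lie in the $\cW_1$-compact set $\{\|\cdot\|_2\le\ell\}$. There $F(r,\cdot)$ and $g$ are bounded and uniformly continuous, uniformly in $r$, so the left side is at most $\e+C_\e\cW_1(\lambda,\lambda')$. Integrating the claim in time and renaming $\e$ gives \eqref{Jcont}.

\step{2} By \eqref{Jcont} and Lemma \ref{lem-moment}, the pairs $(\btau,\nu)$ in both parts of Theorem \ref{thm-flows} satisfy
\[
\dbE|J(\mu^\btau)-J(\nu)|\le\delta:=C\e+CC_\e\Delta .
\]
In part (i), $\btau$ is arbitrary and $J(\nu)\le V(t,m)$, so $V^N(s,m_N)\le V(t,m)+\delta$. In part (ii), $\nu$ is arbitrary and $\dbE J(\mu^\btau)\le V^N(s,m_N)$, so $V(t,m)\le V^N(s,m_N)+\delta$. This proves \eqref{rate}. In the Lipschitz case \eqref{Jcont} holds with $\e=0$, hence so does \eqref{rate}. Finally, in the limit \eqref{limit} the moments $\|m_N\|_2$ stay bounded and $\Delta\to0$, so \eqref{rate} implies \eqref{limit}. \qed

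\section{Approximation of the flows}\label{sect-flows}

We now prove Theorem \ref{thm-flows}. We use the following special case of F\"ollmer's result, whose short proof is recalled in the Appendix.

\begin{lem}\label{lem-drift}
Let $A\in\cF^N_T$ have probability $p>0$, and let $\dbQ:=\dbP^0(\cdot|A)$. There are processes $\alpha^1,\dots,\alpha^N$, progressively measurable for the augmentation of $\dbF^N$, such that each $W^k-\int_0^\cdot\alpha^k_r\,dr$ is a $\dbQ$-Brownian motion in that filtration and
\[
\sum_{k=1}^N\dbE^\dbQ\int_0^T|\alpha^k_r|^2dr\le2\log\frac1p .
\]
\end{lem}

Two choices serve for both parts of the theorem. First, take $n:=\lceil(N/\log(N+1))^{1/(2d+4)}\rceil$, so that
\begin{equation}\label{n}
\frac1n+n^{d+1}\Big(\frac{\log(N+1)}N\Big)^{1/2}\le C\Delta .
\end{equation}
Second, an optimal coupling of $m_N$ and $m$ gives a law $\Pi$ for a pair $(K,\zeta)\in[N]\times\bS$ such that $K$ is uniform, $\zeta=(\xi,\iota)$ has law $m$, and $\dbE|y_K-\zeta|=\cW_1(m_N,m)\le2L+1$. On any space where $(K,\zeta)$ has law $\Pi$, every random time $\tau\le T$ satisfies
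\begin{equation}\label{initial}
\dbE|x_K-\xi|+\Big(\dbE\big|i_K\1_{\{s\le\cdot<\tau\}}-\iota\1_{\{t\le\cdot<\tau\}}\big|_T^2\Big)^{1/2}\le C\Delta ,
\end{equation}
because the squared norm is at most $|t-s|+T|i_K-\iota|$.

\bigskip
\noindent{\bf Proof of Theorem \ref{thm-flows} (i).} We work under $\dbP:=\dbP^0\otimes\Pi$, with the pair $(K,\zeta)$ known at time $0$. Thus $K$ is a tag, $\cG$ is the $\sigma$-field of $\Omega^0$, and $\mu^\btau=\cL(Y^K|\cG)$. Let $\Gamma$ be the variable of Lemma \ref{lem-moment} for $(Y^K,\mu^\btau)$.

\step{1} \emph{The histogram.} Let $Z:=\cL(\widehat Y^K|\cG)$ be the empirical flow of the rounded particles. It is determined by the number of rounded particles at each point of $\bS_n$ at each of the $n^2+1$ dates. So it takes at most $(N+1)^{Cn^{2d+2}}$ values. Write $p_z:=\dbP(Z=z)$ and discard the values with $p_z=0$. By concavity of the logarithm,
\begin{equation}\label{entropy}
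\sum_zp_z\log\frac1{p_z}\le Cn^{2d+2}\log(N+1).
\end{equation}
Since $Z$ is $\cG$-measurable, the tower property gives $Z=\cL(\widehat Y^K|Z)$ as well. We apply \eqref{contraction} once with $\sigma(Z)$ and once with $\cG$, and then use Lemma \ref{lem-moment} and \eqref{n}:
\begin{equation}\label{concentration}
\dbE\,\rho\big(\cL(Y^K|Z),\mu^\btau\big)\le\dbE\,\rho\big(\cL(Y^K|Z),Z\big)+\dbE\,\rho(Z,\mu^\btau)\le2\,\dbE|Y^K-\widehat Y^K|_T\le C\Delta .
\end{equation}

\step{2} \emph{One control for each histogram.} Let $\dbP^z:=\dbP(\cdot|Z=z)=\dbP^0(\cdot|Z=z)\otimes\Pi$, and let $\alpha^{z,1},\dots,\alpha^{z,N}$ be given by Lemma \ref{lem-drift} for $A=\{Z=z\}$. Under $\dbP^z$, the pair $(K,\zeta)$ still has law $\Pi$ and is independent of $\cG$. Hence
\[
B^z:=W^K-\int_0^\cdot\alpha^{z,K}_r\,dr
\]
is a $\dbP^z$-Brownian motion for the augmentation of the filtration $\cF^N_r\vee\sigma(K,\zeta)$. In this filtration $\tau_K$ is a stopping time. So $(B^z,\zeta,\tau_K)$ is, under $\dbP^z$, a control at $(t,m)$. Let $\nu^z\in\cM(t,m)$ be its flow. Averaging over $K$ and $Z$, and using \eqref{entropy} and \eqref{n}, we also get
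\begin{equation}\label{energy}
\dbE\int_0^T|\alpha^{Z,K}_r|^2dr=\sum_z\frac{p_z}N\sum_{k=1}^N\dbE^z\!\int_0^T|\alpha^{z,k}_r|^2dr\le\frac2N\sum_zp_z\log\frac1{p_z}\le C\Delta^2 .
\end{equation}

\step{3} \emph{Comparison.} Since $\dbP^z\ll\dbP$, the equation of the tagged particle remains valid under $\dbP^z$. Substituting $dW^K=dB^z+\alpha^{z,K}dr$, we see that $Y^K$ solves \eqref{SDE} with $B=B^z$, with the flow $\mu^\btau$, and with $\xi$ replaced by
\[
R_r:=x_K+\int_0^rI^K_u\,\sigma(u,X^K_u,\mu^\btau_u)\,\alpha^{z,K}_u\,du .
\]
The volatility in this integral is bounded by $C\Gamma$, and $\dbE^z\Gamma\le\dbE\Gamma/p_z<\infty$. Apply Lemma \ref{lem-stab} under $\dbP^z$, taking the control of Step 2 as the consistent system and $(Y',\mu')=(Y^K,\mu^\btau)$. The conditioning in the lemma is then trivial, and its constant does not depend on $z$. Together with \eqref{initial}, it gives
\[
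\dbE^z\rho(\nu^z,\mu^\btau)\le C\Delta+C\,\dbE^z\Big[\Gamma\int_0^T|\alpha^{z,K}_r|\,dr\Big]+C\,\dbE^z\rho\big(\cL(Y^K|Z=z),\mu^\btau\big).
\]
Multiply by $p_z$ and sum over $z$. The second term contributes at most $C\Delta$, by the Cauchy--Schwarz inequality, the bound $\dbE\Gamma^2\le C$ and \eqref{energy}. So does the third, by \eqref{concentration}. Hence $\nu:=\nu^Z$ satisfies $\dbE\,\rho(\mu^\btau,\nu)\le C\Delta$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm-flows} (ii).} Let $\nu=\cL(Y)$ come from a control $(B,\zeta,\tau)$.

\step{1} \emph{A stopping rule.} Rounding $\tau$ up to the grid gives another stopping time, and changes $I$ on an interval of length at most $T/n^2$. By Lemma \ref{lem-stab}, this moves $\nu$ by at most $C/n\le C\Delta$. We may therefore assume that $\tau$ takes its values among the dates $r_j$.

The increments of $B$ after $r_j$ are independent of $\cF_{r_j}$. Hence $\dbP(\tau\le r_j\,|\,\zeta,B)=a_j(\zeta,B_{\cdot\wedge r_j})$ for some Borel functions $a_j$, with $a_{n^2}\equiv1$. For $y\in\bS$, $v\in[0,1]$ and a continuous path $w$, set
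\[
\theta(y,v,w):=\min\{r_j:\ v\le a_j(y,w_{\cdot\wedge r_j})\}.
\]
For fixed $(y,v)$ this is a stopping time of the natural filtration of $w$. The conditional probabilities above are a.s.\ nondecreasing in $j$. So if $U$ is uniform on $[0,1]$ and independent of $(\zeta,B)$, then $(\zeta,B,\theta(\zeta,U,B))$ has the same law as $(\zeta,B,\tau)$.

\step{2} \emph{Independent particles.} Enlarge $\Omega^0$ by variables $\zeta_k=(\xi_k,\iota_k)$ and $U_k$, $k\in[N]$, known at time $0$, and independent of each other and of the Brownian motions. We take $U_k$ uniform on $[0,1]$ and $\zeta_k$ of law $\Pi(\zeta\in\cdot\,|K=k)$. Put $\tau_k:=\theta(\zeta_k,U_k,W^k)$. Let $\widetilde Y^k$ solve \eqref{SDE} with
\[
\xi=\xi_k,\qquad B=W^k,\qquad I_r=\iota_k\1_{\{t\le r<\tau_k\}},\qquad\mu=\nu .
\]
These $N$ processes are independent. Let $\cG$ be the $\sigma$-field of the enlarged space, and add a tag $K$. Then $(K,\zeta_K)$ has law $\Pi$ and, by Step 1, $(\zeta_K,W^K,\tau_K)$ has the law of $(\zeta,B,\tau)$. With the flow $\nu$ fixed, \eqref{SDE} is a Lipschitz SDE, and the law of this triple determines the law of its solution. So $\widetilde Y^K$ has the law of $Y$.

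Let $Z$ be the empirical flow of the rounded versions of the $\widetilde Y^k$, and let $\hat\nu:=\cL(\widehat Y)$. For $y\in\bS_n$, the mass $Z_r(y)$ is an average of $N$ independent indicators. It has mean $\hat\nu_r(y)$ and variance at most $\hat\nu_r(y)/N$. By the Cauchy--Schwarz inequality,
\[
\dbE\,\cW_1^2(Z_r,\hat\nu_r)\le Cn^2\,\dbE\Big(\sum_{y\in\bS_n}|Z_r(y)-\hat\nu_r(y)|\Big)^2\le\frac{Cn^{2d+2}}N .
\]
By \eqref{contraction}, Lemma \ref{lem-moment} and \eqref{n}, it follows that
\begin{equation}\label{LLN}
\dbE\,\rho\big(\cL(\widetilde Y^K|\cG),\nu\big)\le2\,\dbE|Y-\widehat Y|_T+\dbE\,\rho(Z,\hat\nu)\le C\Delta .
\end{equation}

\step{3} \emph{Comparison.} Run the interacting system \eqref{Nsystem} with the times $\tau_k$, and call its empirical flow $\mu$. Apply Lemma \ref{lem-stab} to its tagged particle, with $(Y',\mu',R)=(\widetilde Y^K,\nu,\xi_K)$. By \eqref{initial} and \eqref{LLN}, we obtain $\dbE\,\rho(\mu,\nu)\le C\Delta$.

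The family $(\zeta_k,U_k)_k$ is independent of the Brownian motions. Given that it equals $(y'_k,v_k)_k$, the flow $\mu$ therefore has the law of $\mu^\btau$, where $\btau:=(\theta(y'_k,v_k,W^k))_k\in\cT^N$. So $\dbE\,\rho(\mu,\nu)$ is an average of numbers $\dbE\,\rho(\mu^\btau,\nu)$ with $\btau\in\cT^N$, and one of them is at most $C\Delta$. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{lem-moment}.} The coefficients $b,\sigma$ in \eqref{SDE} are bounded by $C(1+|X_r|+\|\mu_r\|_2)$, and $\|\mu_r\|_2^2=\dbE[\,|X_r|^2\,|\,\cG]$. The inequalities of Doob and Gronwall give $\dbE\sup_r|X_r|^2\le C$. Since $\sup_r\|\mu_r\|_2^2\le\dbE[\,\sup_r|X_r|^2\,|\,\cG]$, we get $\dbE\Gamma^2\le C$.

It follows that $\dbE|X_r-X_{\underline r}|^2\le C/n^2$. As $I$ is the indicator of an interval, $I_r\ne I_{\underline r}$ only on a set of measure at most $2T/n^2$. Since $\underline T=T$, we obtain $\dbE|Y-(Y_{\underline r})_r|_T\le C/n$. Finally, $|q(x,i)-(x,i)|\le(\sqrt d+|x|^2)/n$, so $|(Y_{\underline r})_r-\widehat Y|_T\le C\Gamma^2/n$. \qed

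\bigskip
\noindent{\bf Proof of Lemma \ref{lem-stab}.} Let $\eta$ be the sum of the three terms in the parentheses. Put $D_r:=\sup_{u\le r}|X_u-X'_u|$ and
\[
\bar D_r:=D_r+\dbE[D_r|\cG],\qquad e_r:=\dbE\big[\,|I_r-I'_r|\,\big|\,\cG\big]+\cW_1\big(\cL(Y'_r|\cG),\mu'_r\big).
\]
Then $\dbE|e|_T\le\eta$. Since $\mu=\cL(Y|\cG)$, the triangle inequality gives
\begin{equation}\label{triangle}
|X_r-X'_r|+\cW_1(\mu_r,\mu'_r)\le\bar D_r+e_r .
\end{equation}
So the integrands in the equations of $X$ and $X'$ differ by at most $C(\Gamma|I_r-I'_r|+e_r+\bar D_r)$, where $\Gamma$ is attached to $(Y,\mu)$. By Lemma \ref{lem-moment} and the Cauchy--Schwarz inequality, $\dbE[\Gamma|I-I'|_T]\le C\eta$. We use the Burkholder--Davis--Gundy inequality in $L^1$ for the stochastic integral, and the Cauchy--Schwarz inequality for the drift, to get
\[
\dbE\bar D_r=2\,\dbE D_r\le C\eta+C\,\dbE\Big(\int_0^r\bar D_u^2\,du\Big)^{1/2}\le C\eta+\frac12\,\dbE\bar D_r+\frac{C^2}2\int_0^r\dbE\bar D_u\,du .
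\]
The last step uses $\int_0^r\bar D_u^2\,du\le\bar D_r\int_0^r\bar D_u\,du$, which holds because $\bar D$ is nondecreasing. As $\dbE\bar D_T<\infty$, Gronwall's lemma yields $\dbE\bar D_T\le C\eta$. By \eqref{triangle}, $\rho(\mu,\mu')\le\sqrt{T+1}\,\bar D_T+|e|_T$, and the lemma follows. \qed

\bigskip
\noindent{\bf Proof of Lemma \ref{lem-drift}.} Let $W:=(W^1,\dots,W^N)$. By martingale representation, the density process of $\dbQ$ is $M_r:=\dbP^0(A|\cF^N_r)/p=1+\int_0^r\gamma_u\cdot dW_u$ for some $\gamma$. A nonnegative martingale stays at zero once it gets there, so $\min_rM_r>0$ a.s.\ on $A$. Put $\alpha:=\1_{\{M>0\}}\gamma/M$.

Girsanov's theorem for an absolutely continuous change of measure \cite[Chapter VIII, \S1]{RY} states that $B:=W-\int_0^\cdot M^{-1}d\langle W,M\rangle=W-\int_0^\cdot\alpha_r\,dr$ is a $\dbQ$-local martingale with the same bracket as $W$. It is thus a $\dbQ$-Brownian motion. By It\^o's formula under $\dbQ$,
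\[
\int_0^r\alpha_u\cdot dB_u+\frac12\int_0^r|\alpha_u|^2du=\log M_r\le\log\frac1p .
\]
Stop when $\int_0^r|\alpha_u|^2du$ reaches $j$, take expectations under $\dbQ$, and let $j\to\infty$. \qed

\end{document}
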